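# On Borel isomorphisms of packing measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weiss and Preiss asked whether Hausdorff measures of different dimensions can be Borel isomorphic, and Máthé showed that they cannot. We solve the corresponding problem for packing measures. Let $0<s<n$ and $0<t<m$. We prove that a Borel bijection $\mathbb R^n\to\mathbb R^m$ can match the null sets of $\mathcal P^s$ with those of $\mathcal P^t$ only if $n=m$ and $s=t$. Outside a Lebesgue null set, every such bijection splits into countably many bi-Lipschitz pieces. Both statements fail for Hausdorff measures.

For a wide class of gauge functions we obtain a complete classification: two packing measures on finite-dimensional normed spaces are Borel isomorphic if and only if a linear map carries one to the other. We also show that packing null sets determine a strongly separated self-similar set up to Lipschitz equivalence.

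## 1. Introduction

Any two non-atomic probability measures on standard Borel spaces are Borel isomorphic (see, e.g., [7]). As an abstract measure space, such a measure retains nothing of the geometry from which it came. The measures of fractal geometry are not $\sigma$-finite, and much less is known about their isomorphisms.

B. Weiss and D. Preiss asked whether Hausdorff measures of different dimensions can be isomorphic. M. Elekes [2] proved that, under the Continuum Hypothesis, the measures $\mathcal H^s$, $0<s<n$, on $\mathbb R^n$ are mutually isomorphic when each is considered on its measurable sets. A. Máthé [10] proved that no two of them are Borel isomorphic. His proof uses random Cantor sets whose Hausdorff dimension is not increased by a given Borel map.

The second basic family of fractal measures consists of the packing measures of C. Tricot, S. J. Taylor and D. Sullivan [14, 15, 16]. Let us recall the definition. A *$\delta$-packing* of a set $E$ in a metric space is a finite or countable family of pairs $(x_i,r_i)$ with $x_i\in E$, $0<r_i\le\delta$ and $d(x_i,x_j)>r_i+r_j$ for $i\ne j$. For a gauge function $g$ put
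$$
\mathcal P_0^g(E)=\lim_{\delta\to0}\ \sup\sum_i g(r_i),\qquad
\mathcal P^g(E)=\inf\Big\{\sum_k\mathcal P^g_0(E_k):E\subset\bigcup_kE_k\Big\},
$$
where the supremum is over all $\delta$-packings of $E$. Then $\mathcal P^g$ is a Borel measure. We write $\mathcal P^s$ when $g(r)=r^s$. The customary use of $g(2r_i)$ in place of $g(r_i)$ would not affect our results.

We call $g$ *$\alpha$-admissible* if $g(0)=0$, $g(r)>0$ for $r>0$, and for some $\tau>0$
$$
c^{\alpha-\tau}g(r)\le g(cr)\le c^{\tau}g(r),\qquad r>0,\quad 0<c\le1. \tag{1}
$$
Only small values of $r$ matter, so this covers $r^s|\log r|^u$ for $0<s<\alpha$ and all real $u$.

Let $X$ and $Y$ carry Borel measures $\mathcal M$ and $\mathcal N$. A Borel bijection $f:X\to Y$ is a *Borel isomorphism* of these measures if $\mathcal N(f(E))=\mathcal M(E)$ for all Borel sets $E$. It is a *null-set isomorphism* if $\mathcal N(f(E))=0$ exactly when $\mathcal M(E)=0$.

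We know of no answer in the literature to the Weiss–Preiss question for packing measures, even on the line. Máthé's theorem controls the Hausdorff dimension of an image, which gives no upper bound for its packing dimension. There is also a structural difference. Hausdorff measures are comparable to dyadic net measures [12], so a recoding of digits is a null-set isomorphism between $\mathcal H^s$ on $\mathbb R^n$ and $\mathcal H^t$ on $\mathbb R^m$ whenever $s/n=t/m$. Packings by dyadic cubes do not reproduce packing measure up to constants (cf. [15]).

Our first aim is to show that no Borel recoding can repair this. A null-set isomorphism of packing measures on Ahlfors regular spaces must respect distances, piecewise and almost everywhere (Theorems 1 and 2). The reason is that packing measure is governed by lower densities. A small mass next to a large one has high density at every scale. If a map pulls the two apart, the density of the small mass drops at one scale. A Cantor-like construction makes this happen infinitely often at almost every point.

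Our second aim is to classify packing measures (Theorem 3) and to separate them from Hausdorff measures (Theorem 4). For normed spaces $V,W$ of dimensions $n,m$, and for $0<s<n$, $0<t<m$, the outcome is as follows.

| Measures on $V$ and $W$ | Type of isomorphism | Exists |
|---|---|---|
| $\mathcal P^s,\ \mathcal P^t$ | null-set | if and only if $n=m$ and $s=t$ |
| $\mathcal P^s,\ \mathcal P^t$ | Borel | if and only if $s=t$ and $V,W$ are isometric |
| $\mathcal P^s,\ \mathcal H^t$ | null-set | never |
| $\mathcal H^s,\ \mathcal H^t$ | null-set | whenever $s/n=t/m$ |

## 2. On Cantor-like sets with controlled lower densities

We write $B(x,r)$ for the closed ball, and $u\asymp v$ if $u/v$ lies between two positive constants. For gauge functions this refers to arguments in $(0,1]$.

A complete metric space with more than one point is *$\alpha$-regular* if it carries a Borel measure $\lambda$ with $\lambda(B(x,r))\asymp r^\alpha$ for all $x$ and all positive $r$ below its diameter. Throughout, $(X,\lambda)$ is $\alpha$-regular, $(Y,\kappa)$ is $\beta$-regular, $g$ is $\alpha$-admissible and $h$ is $\beta$-admissible.

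We use three standard facts.

**(F1)** Suppose that bounded radii $r_y>0$ are assigned to the points of $S\subset Y$. The greedy proof of the $5r$-covering theorem gives a packing $(y_i,r_{y_i})$ of $S$ with $S\subset\bigcup_i B(y_i,5r_{y_i})$.

**(F2)** There are nested countable Borel partitions $\mathcal Q_j$ of $X$ such that, for large $j$, every $Q\in\mathcal Q_j$ satisfies $\operatorname{diam}Q\le4^{-j}$ and $\lambda(Q)\asymp4^{-j\alpha}$ (see [6]). We call their elements *cubes*, and denote by $Q_j(x)$ the cube of $\mathcal Q_j$ containing $x$.

**(F3)** A Borel injection between complete separable metric spaces maps Borel sets to Borel sets [7].

The first lemma is the classical density theorem for packing measure [13, 15], in the form we need. Put $\gamma=1$ if $Y$ is a finite-dimensional normed space, and $\gamma=5^{-\beta}$ otherwise.

**Lemma 1.** *Let $\nu$ be a finite Borel measure on $Y$, with outer measure $\nu^*$. Let $E\subset Y$ and $\Theta(y)=\liminf_{r\to0}\nu(B(y,r))/h(r)$.*

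*(a) If $\Theta\ge a>0$ on $E$, then $\mathcal P^h(E)\le\nu(Y)/a$.*

*(b) If $\Theta\le b$ on $E$, where $b>0$, then $\mathcal P^h(E)\ge\gamma\nu^*(E)/b$.*

*Proof.* (a) Let $0<a'<a$. The sets
$$
F_j=\{y:\nu(B(y,r))\ge a'h(r)\text{ for all }r\le1/j\}
$$
are closed, increase with $j$ and cover $E$. The balls of a packing are disjoint, so $\mathcal P^h(F_j)\le \mathcal P^h_0(F_j)\le\nu(Y)/a'$. Let $j\to\infty$ and $a'\to a$.

(b) Let $E'\subset E$, $b'>b$ and $\delta>0$. For $y\in E'$ choose $r_y\le\delta$ with $\nu(B(y,5r_y))\le b'h(5r_y)$. By (F1) and (1), some $\delta$-packing of $E'$ satisfies $\nu^*(E')\le b'5^\beta\sum h(r_i)$. In a finite-dimensional normed space, the Besicovitch–Vitali theorem [4, 2.8] gives the same inequality without the factor $5^\beta$. Hence $\mathcal P_0^h(E')\ge\gamma\nu^*(E')/b$. Summing over a countable cover of $E$ finishes the proof. ∎

The lemma applies equally to $X$ and $g$.

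A finitely supported measure $\mu$ on $X$ of total mass $M$ will be called *$a$-thick* if
$$
\mu(B(x,r))\ge\min\{M,\,a\,g(r)\}\quad\text{for every atom $x$ and every } r>0 .
$$

The next lemma makes a finite distribution thick without creating too many large atoms. It is a finite, weighted version of the familiar random selection of nested cubes, which Máthé [10] used for the Hausdorff problem.

**Lemma 2.** *There is a constant $C_0$, depending only on $(X,\lambda)$ and $g$, with the following property. For all $a,M>0$ and every sufficiently small cube $Q$ there is $\eta>0$ such that the following holds.*

*Let $\sigma$ be a finitely supported probability measure on $Q$ whose atoms have mass at most $\eta$. Then there is an $a$-thick measure $\mu$ of mass $M$, supported on atoms of $\sigma$, such that at least half of its mass lies on points $x$ with*
$$
\mu\{x\}\le C_0\,a\,g\big((\lambda(Q)\,\sigma\{x\})^{1/\alpha}\big). \tag{2}
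$$

*Proof.* Let $Q\in\mathcal Q_k$, with $k$ so large that (F2) applies and $ag(4^{1-k})\le M$. For $j\ge k$ let $m_j$ be the number of the form $M2^{-i}$ with
$$
ag(4^{1-j})\le m_j<2ag(4^{1-j}).
$$
Then $M/m_k$ and $m_j/m_{j+1}$ are positive integers.

For an atom $x$ of $\sigma$ put $R_x=(\lambda(Q)\sigma\{x\})^{1/\alpha}$. Since $r^\alpha/g(r)\to0$ as $r\to0$, we can choose $\eta$ so that always
$$
R_x<4^{-k},\qquad M\sigma\{x\}\le a\,g(R_x).
$$
Choose $N$ so large that $\mathcal Q_N$ separates the atoms of $\sigma$ and $4^{-N}\le R_x$ for all of them.

Place $M/m_k$ particles of mass $m_k$ in $Q$. Inductively, split each particle lying in a cube $Q'\in\mathcal Q_j$ into $m_j/m_{j+1}$ particles of mass $m_{j+1}$. Send each of them, independently, to a cube $Q''\in\mathcal Q_{j+1}$ contained in $Q'$, with probability $\sigma(Q'')/\sigma(Q')$. At level $N$ move every particle to the unique atom of $\sigma$ in its cube. This defines a random measure $\mu$ of mass $M$.

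Every outcome is $a$-thick. Indeed, let $x$ be an atom of $\mu$. If $r\ge4^{-k}$, then $B(x,r)\supset Q$. If $4^{-j}\le r<4^{1-j}$ with $j>k$, then
$$
\mu(B(x,r))\ge\mu(Q_j(x))\ge m_j\ge ag(r).
$$

Now choose one particle of level $N$ uniformly at random, and let $\xi$ be its position. The law of $\xi$ is $\sigma$. Call $x$ *good* if
$$
\sigma(Q_j(x))\ge\frac{\lambda(Q_j(x))}{4\lambda(Q)}\quad\text{for all }j\ge k .
$$
The maximal subcubes of $Q$ violating this inequality are disjoint, so $\xi$ is good with probability at least $3/4$.

Condition on $\xi=x$, where $x$ is good. Define $l\in(k,N]$ by $4^{-l}\le R_x<4^{1-l}$. A particle whose last common ancestor with the chosen one has level $j$ has conditional law $\sigma(\,\cdot\mid Q_j(x))$, and such particles have total mass at most $m_j$. A particle with no common ancestor has law $\sigma$. The descendants of the ancestor of level $l$ have total mass $m_l$. Therefore
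$$
\mathbb E\big[\mu\{x\}\mid\xi=x\big]\le M\sigma\{x\}+\sum_{j=k}^{l-1}m_j\frac{\sigma\{x\}}{\sigma(Q_j(x))}+m_l .
$$

For $k\le j<l$, goodness and (1) give
$$
\frac{\sigma\{x\}}{\sigma(Q_j(x))}\le C(4^jR_x)^\alpha,\qquad
m_j\le Ca(4^jR_x)^{\tau-\alpha}g(R_x).
$$
The sum of $(4^jR_x)^\tau$ over $j<l$ is bounded, and $m_l\le Cag(R_x)$. So the conditional expectation is at most $C'ag(R_x)$, where $C'$ depends only on $(X,\lambda)$ and $g$.

Put $C_0=4C'$. By Markov's inequality, $\xi$ satisfies (2) with probability at least $9/16$. This probability is the expected proportion of the mass of $\mu$ lying on points which satisfy (2). Hence some outcome has the required property. ∎

Let $A\subset X$ be a non-empty compact set and let $f:A\to Y$ be continuous and injective. An atom $x$ of a finitely supported measure $\mu$ on $A$ will be called *light* if
$$
\mu\{x\}\le h\big(d(f(x),f(z))\big)\quad\text{for every other atom }z .
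$$

We say that $(A,f)$ has *property $S(a)$* if there is $p>0$ such that, for every $M>0$, every non-empty relatively open $U\subset A$ carries a finitely supported measure of mass $M$ which

- has at least two atoms;
- is $a$-thick;
- gives mass at least $pM$ to its light atoms.

The proportion $p$ may depend on $a$ in any way.

**Lemma 3.** *(a) If $S(a)$ holds, then there is a compact $E\subset A$ with $\mathcal P^g(E)\le1/a$ and $\mathcal P^h(f(E))\ge\gamma$.*

*(b) If $S(a)$ holds for every $a>0$, then there is a compact $E\subset A$ with $\mathcal P^g(E)=0$ and $\mathcal P^h(f(E))\ge\gamma$.*

*Proof.* Choose numbers $a_k$ such that $S(a_k)$ holds with a proportion $p_k$ and $\sum p_k=\infty$. In case (a) take $a_k=a$. In case (b) let $a_k\to\infty$, repeating each value sufficiently often. Let $\omega$ be the modulus of continuity of $f$ on $A$.

Let $\mu_0$ be a unit mass at a point of $A$. Suppose $\mu_{k-1}$ has been constructed. Let $w_{k-1}$ be the least mass of its atoms, and let $e_{k-1}$ be the least distance between the images of two of them, with $e_0=\infty$. Choose $\delta_k>0$ so small that, with $r_k=4k\delta_k$ and $r_0=1$,
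$$
r_k\le r_{k-1}/2,\qquad a_kg(r_k)\le w_{k-1},\qquad 4k\,\omega(2\delta_k)\le e_{k-1}. \tag{3}
$$
Using $S(a_k)$, replace each atom $x$ of $\mu_{k-1}$ by a measure of the same mass on $A\cap B(x,\delta_k)$. We call its atoms the *family* of $x$, and understand lightness within this family. The sum of these measures is $\mu_k$.

The images of two atoms of one family are at distance at most $2\omega(\delta_k)\le e_{k-1}/2$. The images of atoms of different families are at distance at least $e_{k-1}/2$. In particular, the families are disjoint and the atoms form a tree.

Each branch $(z_k)$ converges to a point $z\in A$, and $d(z,z_k)\le2\delta_{k+1}$. The limits form a compact set $E$. The masses define a probability measure on the branches, and we denote its image on $E$ by $\mu$.

We first estimate the density of $\mu$. Let $z\in E$ and $r_{k+1}\le r<r_k$, so that $4\delta_{k+1}\le r/(k+1)$. By thickness and (3),
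$$
\mu(B(z,r))\ge\mu_k\big(B(z_k,r-4\delta_{k+1})\big)\ge a_k\,g\Big(\frac{kr}{k+1}\Big)\ge a_k\Big(\frac k{k+1}\Big)^{\alpha}g(r).
$$
Lemma 1(a) gives the asserted bound for $\mathcal P^g(E)$ in both cases.

We now estimate the density of $\nu=f_*\mu$. Given $z_0,\dots,z_{k-1}$, the atom $z_k$ is light with probability at least $p_k$. Since $\sum p_k=\infty$, almost every branch contains infinitely many light atoms.

Suppose that $z_k$ is light. Let $\rho$ be the least distance from $f(z_k)$ to the image of another atom of $\mu_k$. This distance is attained within the family containing $z_k$. Hence
$$
\mu_k\{z_k\}\le h(\rho),\qquad e_k\le\rho\le2\omega(\delta_k).
$$
If $z'$ is the limit of a branch with $z'_k\ne z_k$, then by (3)
$$
d(f(z),f(z'))\ge\rho-2\omega(2\delta_{k+1})>\rho',\qquad\text{where }\rho'=\frac{k\rho}{k+1}.
$$
Consequently
$$
\nu(B(f(z),\rho'))\le\mu_k\{z_k\}\le\Big(\frac{k+1}k\Big)^\beta h(\rho').
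$$
Thus the lower $h$-density of $\nu$ is at most $1$ almost everywhere, and Lemma 1(b) gives $\mathcal P^h(f(E))\ge\gamma$. ∎

## 3. On Borel maps which preserve sets of zero packing measure

Lipschitz maps send sets of zero packing measure to sets of zero packing measure. In this section we prove a converse, without any continuity assumption.

**Theorem 1.** *Let $f:X\to Y$ be a Borel injection with $\kappa(f(X))>0$. Suppose that $\mathcal P^h(f(E))=0$ for every compact $E$ with $\mathcal P^g(E)=0$. Then:*

*(a) there is $C$ such that $h(\rho)\le Cg(\rho^{\beta/\alpha})$ for $0<\rho\le1$.*

*Assume in addition that $h(\rho)\asymp g(\rho^{\beta/\alpha})$. Then:*

*(b) $\kappa(f(B))=0$ for every Borel set $B$ with $\lambda(B)=0$;*

*(c) every Borel set $B$ with $\kappa(f(B))>0$ contains a compact set $K$ with $\kappa(f(K))>0$ such that, for some $L<\infty$,*
$$
h\big(d(f(x),f(y))\big)\le L\,g\big(d(x,y)\big),\qquad x,y\in K; \tag{4}
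$$

*(d) if $Y$ is a finite-dimensional normed space and $\mathcal P^h(f(E))\le\mathcal P^g(E)$ for all compact $E$, then any $L>1$ can be prescribed in (c).*

*Proof.* We show that the failure of any of these statements produces property $S(a)$, and then apply Lemma 3.

By (F3), $\kappa_f(B)=\kappa(f(B))$ is a non-atomic $\sigma$-finite Borel measure on $X$. Call a non-empty compact set $A$ a *core* if $f|_A$ is continuous and every non-empty relatively open subset of $A$ has positive $\kappa_f$-measure. By Lusin's theorem and passage to the support, every Borel set of positive $\kappa_f$-measure contains a core.

Let $U$ be a non-empty relatively open subset of a core $A$. Choose $x\in U$ and $r>0$ with $A\cap B(x,2r)\subset U$, and put $U'=A\cap B(x,r)$. The cubes of $\mathcal Q_j$ which meet the compact set $U'$ cover it, and their total $\lambda$-measure tends to $\lambda(U')$. Hence, for every $\varepsilon>0$, there are arbitrarily small cubes $Q$ with $\kappa_f(A\cap Q)>0$ and
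$$
A\cap Q\subset U,\qquad \frac{\lambda(Q)}{\kappa_f(A\cap Q)}\le\frac{\lambda(U')}{\kappa_f(U')}+\varepsilon . \tag{5}
$$

*Step 1: proof of (a) and (b).* Fix a core $A$, a set $U$ as above and $a,M>0$. Take a cube $Q$ satisfying (5) and small enough for Lemma 2.

For small $\rho$, choose a maximal subset of $f(A\cap Q)$ whose points are at mutual distances at least $\rho$. It has at least $c\,\kappa_f(A\cap Q)\rho^{-\beta}$ points, where $c>0$ depends only on $(Y,\kappa)$. Apply Lemma 2 to the uniform distribution on its preimage. We obtain an $a$-thick measure $\mu$ of mass $M$ on $U$, at least half of whose mass lies on atoms with
$$
\mu\{x\}\le C_0a\,g\big(T^{1/\alpha}\rho^{\beta/\alpha}\big),\qquad
T=\frac{\lambda(Q)}{c\,\kappa_f(A\cap Q)} . \tag{6}
$$
If the bound in (6) is at most $h(\rho)$, and $h(\rho)<M$, then these atoms are light and $\mu$ has at least two atoms.

Suppose that (a) fails, so that $\liminf_{\rho\to0}g(\rho^{\beta/\alpha})/h(\rho)=0$. For fixed $Q$, the bound in (6) is then at most $h(\rho)$ for some arbitrarily small $\rho$. Thus $S(a)$ holds for every $a$, with $p=1/2$. Lemma 3(b) contradicts the hypothesis on $f$.

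Suppose that (b) fails. Then we can choose the core with $\lambda(A)=0$, and (5) allows us to make $T$ arbitrarily small. For $T\le1$ the bound in (6) is at most $CaT^{\tau/\alpha}h(\rho)$. Again $S(a)$ holds for every $a$, which is impossible.

*Step 2: stretched pairs give property $S$.* Let $A$ be a core on which $\lambda\le T\kappa_f$ for some constant $T$. For $x\in A$ put
$$
\ell(x)=\limsup_{y\to x,\ y\in A}\frac{h(d(f(x),f(y)))}{g(d(x,y))}.
$$
This is a Borel function. We claim that

$$
\text{if $\ell>a$ holds $\kappa_f$-almost everywhere on $A$, then $S(a')$ holds for all $0<a'<a$.} \tag{7}
$$

Fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)^{2\alpha}a\ge a'$. Put $D=\varepsilon^{-\alpha}$, so that $g(r)\le Dg(\varepsilon r)$. Given $M$ and $U$, put $M'=M/(2D+2)$. Shrink $U$ so that $a\,g(\operatorname{diam}U)\le M'$, and fix a point $z_*\in U$. By (5), there is a cube $Q$ with
$$
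A\cap Q\subset U,\qquad\lambda(Q)\le2T\kappa_f(A\cap Q),
$$
which is small enough for Lemma 2 with parameters $Da$ and $M'$.

Let $\rho_0\in(0,1)$ be small. For almost every $x\in A\cap Q$ choose $y_x\in U\setminus\{x\}$ such that $d_x=d(x,y_x)$ and $\rho_x=d(f(x),f(y_x))$ satisfy
$$
a\,g(d_x)<h(\rho_x),\qquad\rho_x<\min\{\rho_0,\ d(f(x),f(z_*))\}. \tag{8}
$$
By (F1) and the regularity of $\kappa$, there is a finite set $F$ of such points with
$$
d(f(x),f(x'))>\rho_x+\rho_{x'}\quad(x\ne x'),\qquad
\sum_{x\in F}\rho_x^\beta\ge c\,\kappa_f(A\cap Q), \tag{9}
$$
where $c>0$ depends only on $(Y,\kappa)$. The points $x$, $y_x$ $(x\in F)$ and $z_*$ are all distinct.

Let $\sigma$ be the probability measure on $F$ with weights proportional to $\rho_x^\beta$. Then $\lambda(Q)\sigma\{x\}\le(2T/c)\rho_x^\beta$, so Lemma 2 applies once $\rho_0$ is small enough. It gives a $Da$-thick measure $\mu'$ of mass $M'$ on $F$, at least half of whose mass lies on atoms with
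$$
\mu'\{x\}\le C_1h(\rho_x). \tag{10}
$$
Here we used $g(\rho^{\beta/\alpha})\asymp h(\rho)$. The constant $C_1\ge1$ does not depend on $U$ or $M$.

We now modify $\mu'$. An atom with $\mu'\{x\}\le h(\rho_x)$ is left unchanged. Every other atom is *split*: it is replaced by mass $h(\rho_x)$ at $x$ and mass $D\mu'\{x\}$ at $y_x$. The resulting total mass is at most $(D+1)M'=M/2$. We place the rest of the mass $M$ at $z_*$, and call the new measure $\mu$.

By (8) and (9), every atom $x$ of $\mu'$ is a light atom of $\mu$, of mass $\min\{\mu'\{x\},h(\rho_x)\}$. By (10), the light atoms have total mass at least
$$
\frac{M'}{2C_1}=\frac{M}{4C_1(D+1)}.
$$
This proportion of $M$ is independent of $U$ and $M$.

It remains to check that $\mu$ is $a'$-thick. We may assume that $r<\operatorname{diam}U$, so that $ag(r)\le M'$. There are three kinds of atoms.

1. The atom $z_*$ has mass at least $M/2\ge ag(r)$.

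2. Let $x$ be an atom of $\mu'$. If $B(x,\varepsilon r)$ contains a split atom $x'$ with $d_{x'}>(1-\varepsilon)r$, then by (8)
$$
\mu(B(x,r))\ge h(\rho_{x'})\ge(1-\varepsilon)^\alpha ag(r).
$$
Otherwise every atom of $\mu'$ in $B(x,\varepsilon r)$ has been replaced by at least the same mass inside $B(x,r)$. Then
$$
\mu(B(x,r))\ge\mu'(B(x,\varepsilon r))\ge\min\{M',Da\,g(\varepsilon r)\}\ge ag(r).
$$

3. Consider $y_x$, where $x$ was split. If $\varepsilon r\le d_x$, then $\mu\{y_x\}\ge Da\,g(d_x)\ge ag(r)$. Otherwise $B(y_x,r)\supset B(x,(1-\varepsilon)r)$, and case 2 gives
$$
\mu(B(y_x,r))\ge(1-\varepsilon)^{2\alpha}ag(r).
$$

This proves (7).

*Step 3: proof of (c) and (d).* By (b), $\kappa_f$ has a density with respect to $\lambda$. This density is bounded below by a positive constant on a part of $B$ of positive $\kappa_f$-measure. Hence $B$ contains a core $A$ as in Step 2.

If $\ell=\infty$ almost everywhere on $A$, then (7) and Lemma 3(b) contradict the hypothesis on $f$. So, for some finite $L$, we have $\ell<L$ on a set of positive $\kappa_f$-measure.

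Under the assumptions of (d), this is true for every $L>1$. Otherwise (7) would give $S(a')$ for some $a'>1$. Since $\gamma=1$, Lemma 3(a) would then give a compact set $E$ with $\mathcal P^g(E)<1\le\mathcal P^h(f(E))$.

Finally, the set $\{\ell<L\}$ is covered by the closed sets
$$
\big\{x\in A:\ h(d(f(x),f(y)))\le Lg(d(x,y))\text{ for all }y\in A\text{ with }d(x,y)<1/j\big\}.
$$
One of them has positive $\kappa_f$-measure. Any compact subset of it with positive measure and diameter less than $1/j$ can serve as $K$. ∎

**Theorem 2.** *Let $f:X\to Y$ be a null-set isomorphism of $\mathcal P^g$ and $\mathcal P^h$. Then $h(\rho)\asymp g(\rho^{\beta/\alpha})$, and $f$ is a null-set isomorphism of $\lambda$ and $\kappa$. There are countably many compact sets $K_i$, covering $\lambda$-almost all of $X$, and constants $L_i$ such that*
$$
L_i^{-1}\le\frac{h(d(f(x),f(y)))}{g(d(x,y))}\le L_i\quad\text{for distinct }x,y\in K_i . \tag{11}
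$$
*In particular, on each $K_i$,*
$$
d(f(x),f(y))\asymp d(x,y)^{\alpha/\beta}. \tag{12}
$$
*If $X$ and $Y$ are finite-dimensional normed spaces and $f$ is a Borel isomorphism of the two packing measures, then all $L_i$ can be taken equal to any prescribed $L>1$.*

*Proof.* Theorem 1(a), applied to $f$ and $f^{-1}$, gives the relation between the gauges. Part (b), applied to both maps, then gives the statement about $\lambda$ and $\kappa$.

Let $B$ be a Borel set with $\lambda(B)>0$. Apply (c), or (d), first to $f$ on $B$ and then to $f^{-1}$ on the image of the resulting compact set. This gives a compact subset of $B$ of positive $\lambda$-measure on which (11) holds. A maximal disjoint family of such compact sets is countable and covers almost all of $X$.

On $K_i$ we have $g\big(d(f(x),f(y))^{\beta/\alpha}\big)\asymp g(d(x,y))$. The upper bound in (1) turns this into (12). ∎

## 4. Classification of packing measures

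In Euclidean space, Theorem 2 can be combined with the density and differentiation theorems (see [4, 11]). This reduces the Borel classification to a linear one.

**Theorem 3.** *Let $V$ and $W$ be normed spaces of finite dimensions $n$ and $m$. Let $g$ be $n$-admissible and $h$ be $m$-admissible.*

*(a) A null-set isomorphism between $\mathcal P^g$ on $V$ and $\mathcal P^h$ on $W$ exists if and only if $n=m$ and $g\asymp h$. Every such map is bi-Lipschitz on each of countably many compact sets which cover Lebesgue almost all of $V$.*

*(b) A Borel isomorphism exists if and only if there are $c>0$ and a linear bijection $\Lambda:V\to W$ such that*
$$
\|\Lambda v\|=c\|v\|\quad(v\in V),\qquad\lim_{r\to0}\frac{h(cr)}{g(r)}=1. \tag{13}
$$
*Every Borel isomorphism is approximately differentiable Lebesgue almost everywhere, and its approximate derivative is almost everywhere such a map $\Lambda$.*

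*Proof.* The conditions are sufficient. A linear bijection is bi-Lipschitz, so for $g\asymp h$ it changes packing measure by a bounded factor. Under (13), the correspondence $(x_i,r_i)\mapsto(\Lambda x_i,cr_i)$ between packings shows that $\Lambda$ preserves the measure.

Now let $f$ be a null-set isomorphism, and suppose that $n\ne m$. By symmetry we may assume that $\theta=n/m>1$. By (12), $\|f(x)-f(y)\|\asymp\|x-y\|^\theta$ on a compact set $K$ of positive Lebesgue measure.

Let $x_0\in K$ be a density point, $v$ a unit vector and $N\ge2$. For all sufficiently small $r$ there are points $x_i\in K$ within distance $r/N$ of $x_0+(i/N)rv$, for $i=1,\dots,N$. Then
$$
C^{-1}(r/2)^\theta\le\|f(x_N)-f(x_0)\|\le\sum_{i=1}^N\|f(x_i)-f(x_{i-1})\|\le CN(3r/N)^\theta , \tag{14}
$$
with $C$ independent of $N$ and $r$. This is false for large $N$. Hence $n=m$, and the rest of (a) follows from Theorem 2.

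Let $f$ be a Borel isomorphism and $K$ one of its bi-Lipschitz pieces. Extend $f|_K$ to a Lipschitz map on $V$. By the theorems of Rademacher and Lebesgue and the last part of Theorem 2, almost every $x\in K$ has two properties:

- the extension is differentiable at $x$, with derivative $\Lambda$;
- for every $j$, the point $x$ belongs to, and is a density point of, a set $K^{(j)}\subset K$ on which (11) holds with constant $1+1/j$.

In particular, $\Lambda$ is the approximate derivative of $f$ at $x$.

Fix a unit vector $v$ and an index $j$. As $r\to0$, there are points $y_r=x+rv+o(r)$ in $K^{(j)}$, and
$$
f(y_r)-f(x)=r\Lambda v+o(r).
$$
We have $\Lambda v\ne0$ because $f|_K$ is bi-Lipschitz. By (1), multiplying the argument of $g$ or $h$ by $1+o(1)$ multiplies its value by $1+o(1)$. Using (11) and then letting $j\to\infty$, we obtain
$$
\lim_{r\to0}\frac{h(r\|\Lambda v\|)}{g(r)}=1\quad\text{for every unit vector }v .
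$$
By the upper bound in (1) for $h$, this can hold for only one value $c$ of $\|\Lambda v\|$. Since $n=m$, the map $\Lambda$ is bijective, and (13) follows. ∎

**Corollary 1.** *Let $0<s<n$ and $0<t<m$. A null-set isomorphism between $\mathcal P^s$ on $V$ and $\mathcal P^t$ on $W$ exists if and only if $n=m$ and $s=t$. A Borel isomorphism exists if and only if, in addition, $V$ and $W$ are linearly isometric.*

The next corollary applies, in particular, to spaces of digit sequences over a finite alphabet with their usual metrics.

**Corollary 2.** *For admissible gauges, there is no null-set isomorphism between $\mathcal P^g$ on $\mathbb R^n$ and $\mathcal P^h$ on a regular ultrametric space.*

*Proof.* In an ultrametric space the sum in (14) can be replaced by its largest term. The resulting inequality fails for large $N$, whatever the exponent $\theta=n/\beta>0$. ∎

**Corollary 3.** *Let $X$ and $Y$ be self-similar sets with the strong separation condition, and let $0<s<\min\{\dim_HX,\dim_HY\}$. There is a null-set isomorphism between $\mathcal P^s$ on $X$ and $\mathcal P^s$ on $Y$ if and only if there is a bi-Lipschitz bijection from $X$ to $Y$.*

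*Proof.* Sufficiency is clear. For necessity, recall that both sets are regular [5]. By Theorem 2 they have the same dimension, and the isomorphism $f$ is bi-Lipschitz on a compact set $K$ with $\lambda(K)>0$.

We magnify at a density point, as in [8, 9]. Choose cylinders $\varphi_j(X)$ in which the relative measure of $K$ tends to $1$. Let $\psi_j(Y)$ be the smallest cylinder containing $f(K\cap\varphi_j(X))$. By strong separation, $\operatorname{diam}\psi_j(Y)\asymp\operatorname{diam}\varphi_j(X)$. So the maps $\psi_j^{-1}f\varphi_j$ are uniformly bi-Lipschitz on subsets of $X$ which become dense. A subsequential limit is a bi-Lipschitz embedding of $X$ into $Y$.

Deng, Wen, Xiong and Xi [1] proved that, for strongly separated self-similar sets of equal dimension, such an embedding implies the existence of a bi-Lipschitz bijection. ∎

Falconer and Marsh [3] showed that such sets can have equal dimensions without being Lipschitz equivalent. Corollary 3 therefore distinguishes their packing null sets as well.

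To complete the comparison with Hausdorff measures, a standard Baire category argument suffices.

**Theorem 4.** *Let $f:X\to Y$ be a Borel map, and let $\phi$ be any non-decreasing gauge function with $\phi(0+)=0$. There is a Borel set $G\subset X$ with $\mathcal P^g(G)=\infty$ and $\mathcal H^\phi(f(G))=0$. In particular, there is no null-set isomorphism between $\mathcal P^g$ and $\mathcal H^\phi$.*

*Proof.* Choose a non-empty compact set $A$ on which $f$ is continuous and whose non-empty relatively open subsets have positive $\lambda$-measure. Let $\{x_i\}$ be dense in $A$. Choose open balls $O_{ij}$ centred at $f(x_i)$, of radii $r_{ij}<1/j$, with $\sum_i\phi(2r_{ij})<1/j$. Then
$$
G=A\cap\bigcap_j\bigcup_if^{-1}(O_{ij})
$$
is a dense $G_\delta$ subset of $A$, and $\mathcal H^\phi(f(G))=0$.

If $G\subset\bigcup_kE_k$, then by Baire's theorem the closure of some $E_k$ contains a non-empty relatively open set $U\subset A$. Since $\lambda(B(x,r))/g(r)\to0$, Lemma 1(b) applied to $\lambda|_U$ gives $\mathcal P^g(U)=\infty$. The premeasure $\mathcal P_0^g$ is unchanged by taking closures, so $\mathcal P_0^g(E_k)=\infty$. Hence $\mathcal P^g(G)=\infty$. ∎

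**Remark 1.** Theorem 3(a) has no analogue for Hausdorff measures. Let $s/n=t/m$. The space $\Sigma=\mathbb N\times\{1,\dots,2^{mn}\}^{\mathbb N}$ codes both the cubes of side $2^{-mk}$ in $\mathbb R^n$ and the cubes of side $2^{-nk}$ in $\mathbb R^m$. Give its cylinders of rank $k$ the weight $2^{-mks}=2^{-nkt}$. A subset of $\Sigma$ is null for the resulting net measure exactly when its image in $\mathbb R^n$ is $\mathcal H^s$-null, and likewise for $\mathbb R^m$.

Each coding map is onto and finite-to-one. A Borel section embeds the Euclidean space in $\Sigma$. Conversely, $\Sigma$ splits into countably many Borel sets on which the coding is injective with bounded image, and these images can be translated apart. The Schröder–Bernstein construction now gives a null-set isomorphism between $\mathcal H^s$ on $\mathbb R^n$ and $\mathcal H^t$ on $\mathbb R^m$.

**Remark 2.** The endpoints must be excluded in Corollary 1. For $s=0$ one obtains counting measure, and for $s=n$ a multiple of Lebesgue measure. In either case the Borel isomorphism class does not depend on $n$.

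**Open problem.** Classify packing measures for gauges outside the class (1). For instance, do the null sets of $\mathcal P^g$ on $\mathbb R^n$ determine $n$ when $g(r)=1/|\log r|$?
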